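\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\len}{\operatorname{len}}

\title{Orthogonal decompositions of complete graphs\\ into long cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two decompositions of $K_n$ into $\ell$-cycles are orthogonal if no cycle of one shares two edges with a cycle of the other. Simple square Heffter arrays give such pairs, but only when $\ell<\sqrt{n/2}$, whereas counting allows $\ell$ to be about $n/\sqrt2$.

We prove that, for fixed $\mu\geq 2$ and all large $n$, there are $\mu$ mutually orthogonal decompositions of $K_n$ into $\ell$-cycles if and only if (a) $n$ is odd; (b) $\ell$ divides $\binom n2$; and (c) $\ell^2\leq\binom n2$. The lower bound on $n$ does not depend on $\ell$. The same construction gives, for all large $n$, orthogonal double covers of $K_n$ by cycles of length $n-1$ and by Hamilton paths, even in their directed forms. This solves a problem of Hering and a problem of Heinrich and Nonay for all but finitely many orders.
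\end{abstract}

\textbf{Keywords and MSC Code:} Orthogonal cycle decompositions; Heffter arrays; orthogonal double covers; Hering configurations. 05B30

\section{Introduction}

An {\em $\ell$-cycle system of order $n$} is a partition of the edges of $K_n$ into cycles of length $\ell$. These systems have been studied since the nineteenth century, when Heffter's difference problems were posed as a way of constructing them for $\ell=3$. By the work of Alspach and Gavlas \cite{AG} and \v{S}ajna \cite{S}, one exists precisely when $n$ is odd, $3\leq\ell\leq n$ and $\ell$ divides $\binom n2$. Two systems are {\em orthogonal} if each cycle of the first has at most one edge in common with each cycle of the second. For example, suppose that $K_n$ has a face $2$-colourable embedding in which all faces are $\ell$-cycles and no two faces share two edges. Then the two colour classes are orthogonal systems.

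Much of the recent work on orthogonal systems uses Heffter arrays. A {\em Heffter array} $H(m;\ell)$ is an $m\times m$ array with $\ell$ filled cells in each line, which contains one element of each pair $\{x,-x\}$ of non-zero elements of $\mathbb Z_{2m\ell+1}$, and in which every line sums to zero. It is {\em simple} if each line can be ordered so that its partial sums are distinct. Archdeacon \cite{A} showed that the rows and columns of a simple array generate two orthogonal $\ell$-cycle systems of order $n=2m\ell+1$. Burrage, Cavenagh, Donovan and Yaz\i c\i\ \cite{BCDY} constructed such arrays whenever $\ell\equiv0\pmod 4$, and in many cases with $\ell\equiv 3\pmod 4$. Further families appear in \cite{CMPP,PKY,PY}. Since $m\geq\ell$, all of these systems have $\ell<\sqrt{n/2}$.

Other general constructions are also confined to short cycles. K\"u\c{c}\"uk\c{c}if\c{c}i and Yaz\i c\i\ \cite{KY} settled the existence of pairs for $\ell\leq 9$. Burgess, Cavenagh and Pike \cite{BCP} found $\Omega(n/\ell^2)$ mutually orthogonal systems when $\ell$ is even and $n\equiv1\pmod{2\ell}$, and Buratti and Pasotti \cite{BP} found large families for certain prime power orders. For fixed $\ell$ there is the following result of Caro and Yuster.

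\begin{theorem}\label{CY}{\rm\cite{CY}}
Fix $\ell\geq3$ and $\mu\geq2$. For all sufficiently large odd $n$ such that $\ell$ divides $\binom n2$, there exist $\mu$ mutually orthogonal $\ell$-cycle systems of order $n$.
\end{theorem}

The known obstruction lies far beyond this range. A system has $\binom n2/\ell$ cycles, and the $\ell$ edges of a cycle in an orthogonal system lie in different ones. Hence $\ell^2\leq\binom n2$, as observed in \cite{BCP}. Our first result shows that for large $n$ there is no other obstruction.

\begin{theorem}\label{main1}
For each $\mu\geq2$ there exists $n_0$ with the following property. If $n\geq n_0$ and $\ell\geq 3$, then there exist $\mu$ mutually orthogonal $\ell$-cycle systems of order $n$ if and only if $n$ is odd, $\ell$ divides $\binom n2$ and $\ell^2\leq\binom n2$.
\end{theorem}

We prove Theorem \ref{main1} in Section \ref{sec:systems}. It includes the case $\ell^2=\binom n2$, which arises for infinitely many odd $n$; here any two cycles from different systems share exactly one edge. For the orders that arise from Heffter arrays, the restriction $m\geq\ell$ disappears.

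\begin{corollary}
Fix $\mu\geq 2$. If $m\geq1$, $\ell\geq3$ and $m\ell$ is sufficiently large, then $K_{2m\ell+1}$ has $\mu$ mutually orthogonal decompositions into cycles of length $\ell$.
\end{corollary}

We next describe a closely related structure. An {\em orthogonal double cover} of $K_n$ by a graph $F$ is a family of $n$ copies of $F$ such that each edge of $K_n$ lies in two copies and any two copies share exactly one edge. Hering \cite{He} asked for which $n$ this is possible when $F$ is a cycle of length $n-1$, with the further requirement that the cycles be directed and traverse each edge once in each direction.

\begin{example}
The directed cycles
$$(1,2,4,3),\quad(2,3,0,4),\quad(3,4,1,0),\quad(4,0,2,1),\quad(0,1,3,2)$$
solve Hering's problem for $n=5$. For instance, the first two share only the edge $\{3,4\}$, which is traversed from $4$ to $3$ by the first, \emph{if} at all; inspecting the second shows that the common edge is instead $\{2,4\}$, traversed as $2\to4$ and $4\to2$.
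\end{example}

Solutions are known for prime power orders \cite{AHR} and for various other orders. The corresponding problem for Hamilton paths was studied by Heinrich and Nonay \cite{HN} and by Horton and Nonay \cite{HoN}. It is a case of the conjecture of Gronau, Mullin and Rosa \cite{GMR} on orthogonal double covers by trees, of which an approximate version is known when $n$ is a power of $2$ \cite{MPS}. See \cite{AHL,GGHLL} for surveys. To our knowledge, neither problem had been solved for all large $n$, even without directions.

\begin{theorem}\label{main2}
For all sufficiently large $n$, the arcs of the complete directed graph on $n$ vertices can be partitioned into $n$ directed cycles of length $n-1$ such that, ignoring directions, any two share exactly one edge.
\end{theorem}

\begin{theorem}\label{main3}
For all sufficiently large $n$, the arcs of the complete directed graph on $n$ vertices can be partitioned into $n$ directed Hamilton paths such that, ignoring directions, any two share exactly one edge.
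\end{theorem}

We prove Theorems \ref{main2} and \ref{main3} in Section \ref{sec:covers}.

\begin{corollary}
For all sufficiently large $n$, there are orthogonal double covers of $K_n$ by cycles of length $n-1$ and by Hamilton paths.
\end{corollary}

The three proofs share one construction. Each cycle that we wish to build is represented by an extra vertex. Orthogonality then says that a pair of extra vertices is used at most once, and the problem becomes that of decomposing an auxiliary graph into pieces of bounded size. We solve this with a theorem of Keevash \cite{K2,K3}. The pieces contain only short cycles, which we join into long ones by permuting certain edges of $K_n$. This last idea comes from the work on the Oberwolfach problem by Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} and by Keevash and Staden \cite{KS}, whose term {\em twisting} we use. In our setting each edge lies in several cycles, and a single twist must serve all of them. The pieces themselves come from Wilson's cyclotomic method \cite{W}, which is also used in \cite{BP}.

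Throughout, $n$ tends to infinity through an infinite set of integers, and we pass to subsets of this set freely. A loop contributes $2$ to a degree. We will use the following elementary facts.

\begin{remark}\label{facts}
\begin{itemize}
\item[(a)] Given positive integers $L$ and $j$, there are integers $x,x'=L/(2j+1)+O(j)$ with $jx+(j+1)x'=L$. We may choose the parity of $x+x'$, since $(x+j+1,x'-j)$ is another solution.
\item[(b)] Let $\Lambda$ be a subgroup of $\mathbb Z^d$ and let $u\in\mathbb Z^d$. If for each prime $p$ we have $cu\in\Lambda$ for some $c$ not divisible by $p$, then $u\in\Lambda$.
\item[(c)] The edges of a connected bipartite graph can be given integer weights with any prescribed integer sums at the vertices, provided that the totals on the two sides agree.
\end{itemize}
\end{remark}

\section{Decompositions of typed graphs}\label{sec:typed}

In a {\em typed graph}, each vertex has a type from a fixed finite set. The type of an edge is the unordered pair of the types of its ends. For a typed graph $G$, the vector $e(G)$ counts the edges of each type, and the vector $d_G(v)$ counts the neighbours of $v$ of each type. These vectors are also defined, by linearity, for multigraphs and for graphs with integer weights. Copies of a typed graph must preserve types.

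Suppose that there are $(\xi_t+o(1))n$ vertices of each type $t$, where $\xi_t>0$. The {\em capacity} of the edge type $\{t,t'\}$ is $\xi_t\xi_{t'}$ if $t\neq t'$, and $\xi_t^2/2$ if $t=t'$.

\begin{theorem}\label{Keevash}{\rm\cite{K2,K3}}
Let $\cH$ be a fixed finite family of simple typed graphs, and call an edge type {\em used} if it occurs in a member of $\cH$. Let $G=G_n$ be a simple typed graph with $(\xi_t+o(1))n$ vertices of each type $t$, where $\xi_t>0$. Suppose that:
\begin{itemize}
\item[{\bf K1.}] $G$ is obtained from the graph of all edges of used types by deleting a subgraph of maximum degree $o(n)$.
\item[{\bf K2.}] There are constants $\gamma_H>0$, for $H\in\cH$, such that the entry of $\sum_H\gamma_He(H)$ at each used type is its capacity.
\item[{\bf K3.}] The vector $e(G)$ is an integer combination of the vectors $e(H)$, and each $d_G(v)$ is an integer combination of vectors $d_H(u)$, where $H\in\cH$ and $u$ has the same type as $v$.
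\end{itemize}
Then, for large $n$, the edges of $G$ can be partitioned into copies of members of $\cH$.
\end{theorem}

This is a special case of \cite[Theorem 7.4]{K3}, whose hypotheses are called divisibility, extendability and regularity; see also \cite[Section 3]{KS}. To deduce it, add isolated vertices so that every member of $\cH$ has the same large number $q_t$ of vertices of each type $t$, and put $q=\sum_t q_t$. Colour each edge by its type, and work in the complex of all type-preserving injections.

Divisibility is then K3. Extendability holds by K1, because any bounded set of vertices has linearly many common neighbours of each type to which they may all be joined. Regularity requires weights of order $n^{2-q}$ on the embeddings of members of $\cH$ in $G$, such that each edge receives total weight $1+o(1)$. By K1 and K2, this is achieved by giving each embedding of $H$ the weight $\gamma_Hn^2/\prod_t(\xi_tn)^{q_t}$.

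\section{Frames and templates}\label{sec:frames}

We treat two cases together. Case S will give cycle systems, and Case D will give double covers. The constants are as follows:
\begin{eqnarray*}
\mbox{Case S:}&&\mu\geq2,\quad\theta=1/2,\quad0<\lambda\leq1/\sqrt2;\\
\mbox{Case D:}&&\mu=2,\quad\theta=1,\quad\lambda=1.
\end{eqnarray*}
Fix an even integer $I\geq1600/\lambda^2$ and put $\omega=\theta/(\lambda I)$. Let $k=3h+4$, where $h$ is even and is sufficiently large in terms of $\mu$, $\lambda$ and $I$.

\subsection{Definition of a frame}

A {\em frame} consists of an integer $\ell$ and the following data, for each $n$ in an infinite set.
\begin{itemize}
\item A set $W$ of {\em pages}. In Case S it is the union of $\mu$ disjoint copies of one set, called {\em layers}. In Case D it is a single layer. Each layer is partitioned into $I$ {\em classes} of size $(\omega+o(1))n$, in the same way for all layers.
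\item A set $V$ of $n$ vertices, partitioned into the {\em bulk} $V_0$, some {\em ports} and at most $I$ {\em anchor sets}. Each port has size $(\nu+o(1))n$ for some $\nu\geq\omega$, and the ports together have at most $(8\omega+o(1))n$ vertices.
\item For each anchor set $A$, a permutation $\pi_A$ of $A$ and a {\em length} $\len(y)\in\{k,k+1\}$ for each $y\in A$. Each of the two lengths occurs $(\lambda/(2k+1)+o(1))n$ times in $A$.
\item For each anchor set $A$, some ports $T$ that are {\em attached} to $A$, each with an integer {\em shift} $s(A,T)$. We put $s(A,V_0)=0$.
\item For each class $i$, an anchor set $A_i$, an {\em exit} $X_i$ and an {\em entry} $Y_i\neq X_i$. Each of $X_i$ and $Y_i$ is either $V_0$ or a port attached to $A_i$.
\end{itemize}
A page has the anchor set, exit and entry of its class. We write $A_w$ for the anchor set of the page $w$, and put
$$\ell_w=\sum_{y\in A_w}\len(y)=(\lambda+o(1))n.$$
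We require three properties.
\begin{itemize}
\item[{\bf F1.}] At most six classes in a layer have the same anchor set. In Case S, the copies of a class in the different layers have the same anchor set and entry, and every exit is $V_0$. In Case D, for each class there is another with the same anchor set and with exit and entry interchanged.
\item[{\bf F2.}] If $T$ is attached to $A$, then each layer has exactly $|T|$ pages with anchor set $A$ and entry $T$. In Case D there are also exactly $|T|$ pages with anchor set $A$ and exit $T$.
\item[{\bf F3.}] For each class $i$, the lengths on each cycle of $\pi_{A_i}^{\,s(A_i,Y_i)-s(A_i,X_i)}$ sum to $\ell$.
\end{itemize}

The type of a page is its class. The {\em vertex types} are the bulk (type $0$), the ports, and two types for each anchor set, one for each length. The types, attachments, shifts and the assignments $A_i,X_i,Y_i$ must not depend on $n$. An edge between an anchor set and a port attached to it is {\em twisted}, and so is the corresponding pair of types.

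\subsection{Faces, diagrams and templates}

A {\em word} for the class $i$ is a cyclic sequence of vertex types
\begin{equation}\label{word}
(\alpha,\ x,\ 0,\ a_1,b_1,\ 0,\ a_2,b_2,\ 0,\ \dots,\ 0,\ a_h,b_h,\ 0,\ x').
\end{equation}
Here $\alpha$ is a type in $A_i$, and $x$ and $x'$ are the types of $X_i$ and $Y_i$. Each {\em slot} $(a_r,b_r)$ is a pair of types, possibly equal or zero, which is not twisted and contains no type in $A_i$. If the vertices of type $\alpha$ have length $k+1$, then the $0$ following $b_{h/2}$ is doubled. Thus the number of terms in the word is the length of those vertices. The only consecutive pairs that can be twisted are $(\alpha,x)$ and $(x',\alpha)$.

A {\em face} of class $i$ is a cyclic sequence of typed vertices, with repetitions allowed, whose types form a word for $i$. Its terms are its {\em visits}, and its ordered pairs of consecutive terms are its {\em steps}.

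A {\em diagram} is a finite directed multigraph with typed vertices, with loops allowed, together with a family of faces in which each step is assigned to an edge that it traverses. In Case S, each edge must be traversed forwards once by each layer, and never backwards. In Case D, each edge must be traversed once forwards and once backwards.

We regard a diagram as an undirected typed multigraph, as follows. Its vertices are the vertices and faces of the diagram, the type of a face being its class. Its edges are:
\begin{itemize}
\item the edges of the diagram;
\item an edge $fv$ for each visit of a face $f$ to a vertex $v$;
\item for each edge of the diagram and each two of its $\mu$ traversals, an edge joining the two faces concerned.
\end{itemize}
A diagram is a {\em template} if this multigraph is simple. This means that the underlying graph is simple, every face is a cycle, and any two faces share at most one edge.

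A family of faces is {\em balanced} if it satisfies the following. In Case S, the number of steps $(u,v)$ is the same in every layer, for all $u$ and $v$. In Case D, there are equally many steps $(u,v)$ and $(v,u)$, and the number of steps $(u,u)$ is even. A balanced family can be {\em glued} into a diagram by grouping its steps into edges.

Every face has {\em mates}, with which it forms a balanced family. In Case S they are the copies of the face in the other layers. In Case D the mate is the reversed sequence, which is a face by F1.

\subsection{From diagrams to templates}

\begin{lemma}\label{lift}
Let $B$ be a diagram and let $p$ be a prime. There is a template $H$, and there are positive integers $q$ and $t$ not divisible by $p$, such that $e(H)=qt\,e(B)$. Moreover, for each vertex or face $u$ of $B$, some vertex $u'$ of $H$ of the same type has $d_H(u')=t\,d_B(u)$ or $d_H(u')=d_B(u)$.
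\end{lemma}

\begin{proof}
Number the edges of the diagram $0,\dots,E-1$, where we may assume $E>0$. There is an odd $t_0$ such that $p$ divides neither $t_0$ nor $2Et_0+1$. By Dirichlet's theorem, there are arbitrarily large primes $q=2Et+1$ with $t\equiv t_0\pmod{2p}$. Let $\zeta$ be a primitive element of $\mathbb F_q$, let $C_0$ be the multiplicative subgroup of order $t$, and put $C_j=\zeta^jC_0$. As $t$ is odd, $-1\in C_E$. Hence the sets $\pm C_0,\dots,\pm C_{E-1}$ are disjoint.

Replace each vertex $u$ by $\{u\}\times\mathbb F_q$. Replace edge $j$, directed from $u$ to $v$, by all edges from $(u,x)$ to $(v,x')$ with $x'-x\in C_j$. The resulting graph is simple.

We next assign an element of $\mathbb F_q$ to each visit of each face, so that:
\begin{itemize}
\item[(i)] the elements increase by a member of $C_j$ along a step that traverses edge $j$ forwards, and by a member of $-C_j$ along one that traverses it backwards;
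\item[(ii)] the elements are all distinct, and no affine bijection of $\mathbb F_q$ other than the identity maps three of them to three of them.
\end{itemize}
Choose the elements one at a time, and let $Z$ be the set chosen so far. Condition (i) prescribes the cosets of at most two differences $x-z$, where $x$ is the new element and $z\in Z$. By the standard estimate for cyclotomic numbers (see \cite{W}), at least $q/(2E)^2-O(\sqrt q)$ values of $x$ satisfy it.

Condition (ii) excludes only boundedly many values. Indeed, suppose that $x\notin Z$ violates it, with a map $\varphi$ and three pairs $(z,\varphi(z))$. If only one pair involves $x$, then the other two confine $\varphi$ to a bounded set, and $x$ is the fixed point of $\varphi$ or lies in $\varphi(Z)\cup\varphi^{-1}(Z)$. Otherwise $\varphi(z_1)=x$, $\varphi(x)=z_2$ and $\varphi(z_3)=z_4$ with $z_1,\dots,z_4\in Z$, so that
$$(x-z_3)(x-z_4)=(z_1-z_3)(z_2-z_4).$$
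This has at most two solutions. So the assignment exists for large $q$.

Replace a face $(u_1,u_2,\dots)$, whose elements are $x_1,x_2,\dots$, by the $qt$ faces
$$\big((u_1,cx_1+b),(u_2,cx_2+b),\dots\big),\qquad c\in C_0,\ b\in\mathbb F_q.$$
By (i), a traversal of edge $j$ is replaced by one traversal of each new edge above it, in the same direction. By (ii), the new faces are cycles, and no two share three vertices. So we have a template. The numbers of edges of each type are multiplied by $qt$, the degree vectors of vertices are multiplied by $t$, and those of faces are unchanged.
\end{proof}

Call a weighted typed graph {\em divisible} if it satisfies K3 for the infinite family of all templates. Integer combinations of divisible graphs on the same typed vertex set are divisible. By Lemma \ref{lift} and Remark \ref{facts}(b), every diagram is divisible.

Subgroups of $\mathbb Z^d$ are finitely generated. Hence there is a finite family $\cH_0$ of templates, independent of $n$, such that every divisible graph satisfies K3 for $\cH_0$.

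\subsection{From templates to long cycles}

\begin{lemma}\label{twist}
Suppose that a family of copies of templates on $V\cup W$ covers each pair in $V$ exactly once, each pair $wy$ with $y\in A_w$ exactly once, and each other pair $wv$, with $w\in W$ and $v\in V$, at most once. Then there are directed graphs $F_w$ on $V$, for $w\in W$, such that:
\begin{itemize}
\item[{\rm(a)}] $F_w$ has $\ell_w$ arcs and is a vertex-disjoint union of directed $\ell$-cycles;
\item[{\rm(b)}] in Case S the graphs of each layer partition the edges of $K_n$, and in Case D each ordered pair of distinct vertices is an arc of exactly one $F_w$;
\item[{\rm(c)}] the number of edges common to $F_w$ and $F_{w'}$ is the number of copies that cover $ww'$;
\item[{\rm(d)}] an edge with an end in $V_0$ lies in $F_w$ if and only if it lies in a face that is mapped to $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F'_w$ be the union of the images of the faces that are mapped to $w$. These images are vertex-disjoint directed cycles. Each contains exactly one vertex of $A_w$, each $y\in A_w$ lies on one of them, and the cycle through $y$ has length $\len(y)$. The graphs $F'_w$ satisfy (b), (c) and (d).

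Define a permutation $\tau$ of the edges of $K_n$ as follows. If $y$ lies in an anchor set $A$ and $v$ lies in a port $T$ attached to $A$, let
$$\tau(\{y,v\})=\{\pi_A^{\,s(A,T)}(y),\ v\}.$$
All other edges are fixed. An arc keeps its direction, towards or away from $v$. Put $F_w=\tau(F'_w)$. Since the same permutation is applied for every $w$, and it fixes the edges that meet $V_0$, properties (b), (c) and (d) are preserved.

Let $w$ have anchor set $A$, exit $X$ and entry $Y$. In the cycle of $F'_w$ through $y\in A$, only the two edges at $y$ can be twisted. So this cycle becomes a path from $\pi_A^{\,s(A,X)}(y)$ to $\pi_A^{\,s(A,Y)}(y)$ with the same interior vertices. It ends where the path belonging to $\pi_A^{\,s(A,Y)-s(A,X)}(y)$ begins. Now (a) follows from F3.
\end{proof}

\begin{example}
To see the effect of $\tau$ on a small scale, take the triangles $(y_j,u_j,v_j)$ for $j\in\mathbb Z_3$. Replacing each arc $(v_j,y_j)$ by $(v_j,y_{j+1})$ gives the single cycle
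$$(y_0,u_0,v_0,y_1,u_1,v_1,y_2,u_2,v_2).$$
\end{example}

\section{The divisibility and density conditions}\label{sec:conditions}

In this section we fix a frame, and prove the two lemmas that will give K3 and K2.

\subsection{Divisibility}

\begin{lemma}\label{div}
Let $G^*$ be an integer weighting of the pairs in $V\cup W$ with the following properties.
\begin{itemize}
\item[{\bf D1.}] Each pair in $V$ has weight $1$, as does each pair $wy$ with $y\in A_w$.
\item[{\bf D2.}] The weights from a page $w$ to $V$ sum to $\ell_w$. The weights from a vertex $v\in V$ to any one layer sum to $\theta(n-1)$.
\item[{\bf D3.}] In Case S, pairs within a layer have weight $0$, and the weights from a page $w$ to each other layer sum to $\ell_w$. In Case D, the weights from $w$ to $W$ sum to $\ell_w$.
\end{itemize}
Then $G^*$ is divisible.
\end{lemma}

\begin{proof}
Add a new vertex $o$ of type $0$. We use faces on $V\cup\{o\}$, each labelled with a page from its class. Given a diagram made of such faces, identify the faces that have the same label. The result is a multigraph on $V\cup\{o\}\cup W$, which we call a {\em projection}. Diagrams are divisible, so projections are too. It therefore suffices to write $G^*$ as an integer combination of projections, where loops and pairs containing $o$ are to have weight $0$.

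We first construct an integer combination $\mathcal F$ of labelled faces, counting visits and steps with their coefficients. In Case S, let $R$ be a tournament on $V$ in which every twisted edge points to its end in the anchor set. In Case D, let $R$ consist of all ordered pairs of distinct elements of $V$. In both cases $|R|=\theta n(n-1)$.

{\em Step 1.} For each page $w$ and each $y\in A_w$, take a face $(y,v,o,\dots,o,v')$ labelled $w$. Here $v=o$ if the exit of $w$ is $V_0$, and otherwise $v$ lies in the exit. The vertex $v'$ is chosen from the entry in the same way. By F2, these choices can be made so that each twisted arc of $R$ is a step exactly once in each layer. No other step has both ends in $V$.

{\em Step 2.} For each untwisted arc $(u,v)\in R$ and each layer, choose a page $w$ in that layer with $u,v\notin A_w$. This is possible by F1, as $I>12$. Take a face labelled $w$ from Step 1. Add the face obtained from it by putting $(u,v)$ in one slot, and subtract the original face. Now each arc of $R$ is a step once in each layer, and no other pair from $V$ is a step.

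{\em Step 3.} For each page $w$ and each $v\in V\setminus A_w$, form a difference in the same way with $(v,o)$ in one slot. Add a multiple of it, so that the number of visits of $w$ to $v$ becomes the weight of $wv$ in $G^*$. This does not affect steps within $V$. Each $y\in A_w$ is still visited once by $w$.

The faces labelled $w$ have total length $\ell_w$. By D2, the number of visits of $w$ to $o$ is therefore $0$. Also by D2, each layer visits each $v\in V$ exactly $\theta(n-1)$ times. So in each layer the numbers of steps $(v,o)$ and $(o,v)$ are
$$\theta(n-1)-d_R^+(v)\quad\mbox{and}\quad\theta(n-1)-d_R^-(v),$$
respectively. In Case D both are $0$. In Case S they sum to $0$ and do not depend on the layer. In each layer the steps leaving $o$ number $0$ in total, so the number of steps $(o,o)$ is $|R|-\theta n(n-1)=0$. Thus $\mathcal F$ satisfies the conditions that define a balanced family.

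{\em Step 4.} Write $\mathcal F=\mathcal F^+-\mathcal F^-$, where both families have non-negative multiplicities. Let $\mathcal M$ consist of the mates of the faces in $\mathcal F^-$, labelled arbitrarily. Then $\mathcal F^-+\mathcal M$ is balanced, and hence so is $\mathcal F^++\mathcal M$. Glue both into diagrams, and let $G'$ be the difference of their projections. The counts above show that $G'$ agrees with $G^*$, except possibly on pairs and loops in $W$. Moreover, $G'$ has the sums required in D3, since $w$ has $\ell_w$ steps.

{\em Step 5.} A {\em switch} is a weighting
$$w_1w_2+w_3w_4-w_1w_4-w_3w_2.$$
In Case S we require $w_1,w_3$ to lie in one layer and $w_2,w_4$ in another. In Case D the four pages are arbitrary, and need not be distinct.

The weighting $G^*-G'$ is an integer combination of switches. To see this in Case D, fix a page $w_3=w_4$, and use switches to clear all pairs and loops that avoid it. The sum at every page is zero, so what remains is zero. In Case S, argue in the same way for each two layers, fixing a page $w_3$ in one and a page $w_4$ in the other.

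It remains to express a switch in terms of projections. Take four faces labelled $w_1,\dots,w_4$. In Case S, also take two faces with a common label from each of the other $\mu-2$ layers. We may choose all these faces to have a step $(o,o)$; mark one such step in each, and add the mates of all the faces. Glue the marked steps into two edges, one carrying $w_1,w_2$ and the other carrying $w_3,w_4$, and glue the other steps arbitrarily. Exchanging the marked steps of $w_2$ and $w_4$ gives a second diagram. The difference of the two projections is the switch.
\end{proof}

\subsection{Densities}

\begin{lemma}\label{dens}
There is a finite family $\cH\supseteq\cH_0$ of templates, with constants $\gamma_H>0$, such that the entries of $\sum_H\gamma_He(H)$ are the following fractions of the capacities:
\begin{itemize}
\item[{\rm(a)}] $1$, for two vertex types, and for a class $i$ and a type in $A_i$;
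\item[{\rm(b)}] $1$ in Case D, and a number in $(0,1)$ in Case S, for a class $i$ and a vertex type not in $A_i$;
\item[{\rm(c)}] $\lambda^2/\theta$, for two classes, which in Case S are from different layers.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\nu_a+o(1))n$ be the number of vertices of type $a$. Call the vertex types $a\neq0$ {\em small}, and put $\varepsilon=\sum_{a\neq0}\nu_a=1-\nu_0$. By the choice of $I$ and $k$,
$$\varepsilon\leq8\omega+\frac{2I\lambda}{2k+1}\leq\frac\lambda{100}.$$
We give positive masses first to the words, and then to the ways of gluing them. A mass $x$ should be thought of as $xn^2$ objects.

\medskip\noindent{\em Masses of words.}
Fix a class $i$. For each of the two types $\alpha$ in $A_i$, the words beginning with $\alpha$ receive total mass $\omega\nu_\alpha=\omega\lambda/(2k+1)$. Thus the words for $i$ have mass $\phi=2\omega\lambda/(2k+1)$, their visits have mass $\omega\lambda$, and their slots have mass $h\phi\geq\omega\lambda/4$. We will choose a mass $p_i(a,b)>0$ for each permitted slot $(a,b)$, with total $h\phi$. The mass of each word is then determined by filling the $h$ slots independently according to the distribution $p_i/(h\phi)$.

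For an untwisted pair $(a,b)$ of small types, let $I_{ab}\geq I-12$ be the number of classes in a layer that permit this slot. For these classes put
$$p_i(a,b)=\theta\nu_a\nu_b/I_{ab}.$$
For a small type $a$, let $n_a\leq6$ be the number of classes in a layer whose anchor set contains that type, and put
$$\delta_a=\frac{\theta-n_a\omega}{I\omega-n_a\omega}.$$
As $I\omega=\theta/\lambda$, we have $\lambda/2\leq\delta_a\leq\lambda$, and $\delta_a=1$ in Case D. If $a$ is not in $A_i$, choose $p_i(a,0)=p_i(0,a)$ so that the visits of class $i$ to type $a$ have mass $\delta_a\omega\nu_a$.

These values are positive. Indeed, the slots with two small types contribute at most $4\theta\varepsilon\nu_a/I=4\varepsilon\lambda\omega\nu_a$ to these visits. If $a$ is the exit or entry of $i$, there is a further contribution $\phi$, which is at most $\lambda\omega\nu_a/100$ because $\nu_a\geq\omega$ and $k$ is large. Together these are less than $\delta_a\omega\nu_a$. The slots defined so far have mass at most $\lambda\omega\varepsilon<h\phi$, and we let $p_i(0,0)$ be the remainder.

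Now class $i$ visits the types in $A_i$ to capacity, and each other small type $a$ to the fraction $\delta_a$ of capacity. Its visits to the bulk have mass $\omega(1-\varepsilon)=\omega\nu_0$ in Case D, and mass at most $\omega\lambda<\omega\nu_0$ in Case S. So the visits are as stated in (a) and (b). The visits of a whole layer to a small type $a$ have mass $n_a\omega\nu_a+(I-n_a)\delta_a\omega\nu_a=\theta\nu_a$. Its visits to the bulk therefore have mass $I\omega\lambda-\theta\varepsilon=\theta\nu_0$.

Let $\sigma(a,b)$ be the mass of the steps of type $(a,b)$ in a layer. We claim that
\begin{equation}\label{steps}
\sigma(a,b)+\sigma(b,a)=2\theta\nu_a\nu_b,\qquad\mbox{and}\qquad\sigma(a,b)=\sigma(b,a)\ \mbox{ in Case D}.
\end{equation}
For untwisted pairs of small types this holds by the definition of $p_i(a,b)$, and for twisted pairs it holds by F2. Each visit is preceded and followed by a step, so $\sum_b\sigma(a,b)=\sum_b\sigma(b,a)=\theta\nu_a$ for every $a$. This gives (\ref{steps}) first for $a\neq0=b$, and then for $a=b=0$. By (\ref{steps}), any gluing of these words fills each edge type within $V$ to capacity.

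\medskip\noindent{\em Masses of gluings.}
An edge of a diagram has a {\em pattern} $(a,b;i_1,\dots,i_\mu)$, which records that it is directed from type $a$ to type $b$ and is traversed by the classes $i_1,\dots,i_\mu$. In Case S, the class $i_j$ lies in layer $j$. In Case D, the class $i_1$ traverses it forwards and $i_2$ backwards. When $\sigma(a,b)>0$, let $\rho_{ab}(i)$ be the proportion of $\sigma(a,b)$ that is due to class $i$. Give the pattern the mass
$$z(a,b;i_1,\dots,i_\mu)=\begin{cases}\sigma(a,b)\prod_j\rho_{ab}(i_j)&\mbox{in Case S},\\[2pt] \frac12\sigma(a,b)\,\rho_{ab}(i_1)\,\rho_{ba}(i_2)&\mbox{in Case D}.\end{cases}$$
This is positive for every pattern that can occur in a diagram. For each class and each type of step, the mass supplied by the words equals the mass required by the patterns. We call these conditions the {\em gluing equations}.

For $j<j'$, let $P_{jj'}(i,i')$ be the total mass of the patterns with $i_j=i$ and $i_{j'}=i'$. The steps of a class have mass $\omega\lambda=\theta/I$. So in both cases every row and column of the $I\times I$ matrix $P_{jj'}$ sums to $1/(2I)$. We now adjust $z$ to make this matrix constant. In the following estimates, the implied constants depend only on $\mu$, $\lambda$ and $I$.

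The steps to or from anchor sets have total mass $O(1/k)$. All classes give the same mass to the steps from one given port to another, to the visits to a given port, and to all their visits together. Hence they give the same mass, up to $O(1/k)$, to the steps of type $(a,b)$ whenever each of $a$ and $b$ is a port or the bulk. For these pairs $\sigma(a,b)$ is bounded below independently of $k$, so $\rho_{ab}(i)=1/I+O(1/k)$. Therefore
$$P_{jj'}(i,i')=\frac1{2I^2}+O(1/k),\qquad z(0,0;i_1,\dots,i_\mu)=\frac{\nu_0^2}{2I^\mu}+O(1/k).$$
Add to $z(0,0;i_1,\dots,i_\mu)$ the quantity
$$I^{2-\mu}\sum_{j<j'}\Big(\frac1{2I^2}-P_{jj'}(i_j,i_{j'})\Big).$$
The masses remain positive because $k$ is large. Each matrix in this sum has zero row and column sums. So the gluing equations still hold, and every entry of every $P_{jj'}$ becomes $1/(2I^2)$.

In Case S, a pair of classes from different layers now has mass $1/(2I^2)=2\lambda^2\omega^2$. In Case D, we have $\omega=1/I$, and a pair of classes has mass $\omega^2$ if they are distinct and $\omega^2/2$ if they are equal. These are the values in (c).

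\medskip\noindent{\em Passing to templates.}
The gluing equations form a homogeneous linear system with integer coefficients, whose variables are the words and the patterns that can occur. Every diagram $B$ gives a non-negative integer solution, and $e(B)$ is a linear function of that solution. Conversely, every non-negative integer solution comes from a diagram with one vertex of each vertex type.

We have found a real solution in which every variable is positive. Subtract from it a small positive multiple of the solution given by each member of $\cH_0$. The result is still non-negative, so it is a non-negative combination of finitely many non-negative integer solutions. By Lemma \ref{lift}, each corresponding diagram $B$ may be replaced by a template $H$ for which $e(H)$ is a positive multiple of $e(B)$. Let $\cH$ consist of $\cH_0$ and those of these templates that have positive coefficients.
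\end{proof}

\section{Mutually orthogonal cycle systems}\label{sec:systems}

In this section we prove Theorem \ref{main1}. We have already seen that the conditions are necessary. Suppose that, for some $\mu$, there is a sequence of pairs $(n,\ell)$ with $n\to\infty$ that satisfy the conditions but for which the systems do not exist. By Theorem \ref{CY}, we have $\ell\to\infty$. We may assume that $\ell/n\to\lambda_0$, where $0\leq\lambda_0\leq1/\sqrt2$. Let $N=\binom n2/\ell$ be the number of cycles in a system. We work in Case S, with $\lambda=\lambda_0$ if $\lambda_0>0$ and $\lambda=1/2$ otherwise.

\subsection{The frame}

We first define the classes. Each class $i$ is given a number $c_i$, which will be the number of cycles in each of its pages.

If $\lambda_0>0$, let each layer have $N$ pages, divided as equally as possible into $I$ classes, and put $c_i=1$.

If $\lambda_0=0$, put $c=\lfloor n/(2\ell)\rfloor$, so that $c\to\infty$ and $c=o(n)$. By Remark \ref{facts}(a), we may write $N=cN_1+(c+1)N_2$ with $N_1,N_2=(1/2+o(1))n$. In each layer, divide $N_1$ pages as equally as possible into $I/2$ classes with $c_i=c$. Divide $N_2$ further pages in the same way into $I/2$ classes with $c_i=c+1$.

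In both cases every class has size $(\omega+o(1))n$, and $c_i\ell=(\lambda+o(1))n$. The classes have at most four different sizes, and we take one port of each of these sizes.

By Remark \ref{facts}(a), write $\ell=kx+(k+1)x'$ with $x,x'=\ell/(2k+1)+O(k)$. Give each class $i$ its own anchor set $A_i$, shared by the copies of $i$ in all layers. Let $\pi_{A_i}$ have $c_i$ cycles, each consisting of $x$ vertices of length $k$ and $x'$ vertices of length $k+1$. Since $\ell\to\infty$, each length occurs $(\lambda/(2k+1)+o(1))n$ times in $A_i$.

Attach to $A_i$, with shift $1$, the port whose size is that of class $i$. This port is the entry of $i$, and the exit is $V_0$. The remaining vertices of $V$ form the bulk. After passing to a subsequence, the assignment of ports does not depend on $n$. Properties F1, F2 and F3 hold, so we have a frame. In each layer,
\begin{equation}\label{total}
\sum_w\ell_w=N\ell=\binom n2.
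\end{equation}

\subsection{The decomposition}

Let $G$ be the graph on $V\cup W$ that contains all pairs in $V$, all pairs between $V$ and $W$, and the following pairs of pages.
\begin{itemize}
\item If $\lambda<1/\sqrt2$, take all pairs of pages from different layers.
\item If $\lambda=1/\sqrt2$, take an $\ell$-regular bipartite graph between each two layers. This exists because $\ell\leq N$, and its bipartite complement has degree $N-\ell=o(n)$.
\end{itemize}
Call an edge type {\em slack} if its fraction in Lemma \ref{dens} is less than $1$. The slack types are those in (b), together with those in (c) when $\lambda<1/\sqrt2$. Add to the family $\cH$ of Lemma \ref{dens} a graph consisting of a single edge, for each slack type. Then K1 holds. So does K2, since the single edges fill the remaining capacity with positive coefficients.

For K3 we define a weighting $G^*$ that agrees with $G$ on all types that are not slack. By (\ref{total}) and Remark \ref{facts}(c), the pairs $wv$ with $v\notin A_w$ can be given integer weights so that D2 holds; here we use that $n$ is odd. If $\lambda=1/\sqrt2$, then $G$ already satisfies D3. Otherwise, give weight $\ell_w$ to the pair formed by $w$ and its copy in each other layer, and weight $0$ to all other pairs of pages. By Lemma \ref{div}, $G^*$ is divisible. The difference $G-G^*$ is an integer combination of edges of slack types, so $G$ satisfies K3.

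By Theorem \ref{Keevash}, $G$ has a decomposition for large $n$. Discard the single edges, and apply Lemma \ref{twist} to the templates. The cycles of the graphs $F_w$ in any one layer form an $\ell$-cycle system of order $n$. Since $G$ is simple, two graphs $F_w$ from different layers share at most one edge. So the $\mu$ systems are mutually orthogonal, which contradicts the choice of the sequence. This proves Theorem \ref{main1}.

\section{Orthogonal double covers}\label{sec:covers}

In this section we work in Case D, with $M$ pages. For Theorem \ref{main2} we take $(M,\ell)=(n,n-1)$. For Theorem \ref{main3} we take $(M,\ell)=(n-1,n)$, and the paths will lie on $n-1$ vertices. It suffices to show that every infinite set of values of $n$ contains one for which the required partition exists.

\subsection{The frame}

Write $I=2g+6$ and $M=Im+r$, where $3\leq r<I+3$. Let $\eta\in\{0,1\}$ have the same parity as $r$.

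The first anchor set has two attached ports $T_1$ and $T_2$, each of size $2m+\eta$, with shifts $1$ and $2$. Put $T_0=V_0$. This anchor set has six classes, one with exit $T_u$ and entry $T_v$ for each ordered pair of distinct $u,v\in\{0,1,2\}$. The class has $m+\eta$ pages if $v\equiv u+1\pmod3$, and $m$ pages otherwise. These six classes allow $M$ to be odd.

The number $r-3\eta$ is even and lies between $0$ and $4g$. So the remaining pages can be divided into $g$ pairs of classes, where the two classes of a pair have the same size $m$, $m+1$ or $m+2$. Take one port of each of these three sizes. Give each pair its own anchor set, and attach to it, with shift $1$, the port $T$ whose size is that of the two classes. One class of the pair has exit $V_0$ and entry $T$, and the other has exit $T$ and entry $V_0$.

By Remark \ref{facts}(a), write $\ell=kx+(k+1)x'$, where $x,x'=\ell/(2k+1)+O(k)$ and $x+x'$ is odd. Let each anchor set $A$ have $x$ vertices of length $k$ and $x'$ of length $k+1$, and let $\pi_A$ be a single cycle. As $|A|$ is odd, $\pi_A^{\pm1}$ and $\pi_A^{\pm2}$ are all single cycles, so F3 holds. Properties F1 and F2 hold by construction, and the ports have $7m+O(1)$ vertices in total. After passing to a subsequence we have a frame, in which $\ell_w=\ell$ for every page.

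Let $\cH$ and the constants $\gamma_H$ be given by Lemma \ref{dens}. Every fraction in that lemma is now $1$, so every edge type is used and K2 holds.

\subsection{Cycles of length $n-1$}

Here $|V|=|W|=n$. The bipartite graph of pairs $wv$ with $v\notin A_w$ has minimum degree greater than $n/2$, so it has a perfect matching. Let $G$ be the complete graph on $V\cup W$ with this matching removed. Then $G$ satisfies K1. It also satisfies D1, D2 and D3, so K3 holds by Lemma \ref{div}.

By Theorem \ref{Keevash}, $G$ decomposes into templates for large $n$. Lemma \ref{twist} gives $n$ directed cycles of length $n-1$ that contain each arc once. Each pair of pages is covered exactly once, so any two of these cycles share exactly one edge. This proves Theorem \ref{main2}.

\subsection{Hamilton paths}

Here $|V|=n$ and $|W|=n-1$. Fix a vertex $\infty\in V_0$. We will construct directed Hamilton cycles on $V$, any two of which share exactly one edge not incident with $\infty$.

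Let $K$ be the complete graph on $V\cup W$. For any $2$-regular graph $Q$ on $W$, the multigraph $K+Q$ satisfies D1, D2 and D3, and so it is divisible. We first cover the edges of $K$ at $\infty$.

Let $U$ be the set of pairs $(H,u)$, where $H\in\cH$ and $u$ is a vertex of $H$ of type $0$. By divisibility, $d_K(\infty)$ lies in the lattice generated by the vectors $d_H(u)$ with $(H,u)\in U$. Counting ends of edges in K2 gives
$$d_K(\infty)=\sum_{(H,u)\in U}\frac{\gamma_Hn}{\nu_0}\,d_H(u)+o(n).$$
Round these coefficients down to integers. The error is a vector of a fixed lattice with entries $o(n)$, so it is an integer combination of the generators with coefficients $o(n)$. As every $\gamma_H$ is positive, we obtain
\begin{equation}\label{star}
d_K(\infty)=\sum_{(H,u)\in U}c_{H,u}\,d_H(u)
\end{equation}
with non-negative integers $c_{H,u}=O(n)$.

Take $c_{H,u}$ copies of $H$ with root $u$, and map every root to $\infty$. By (\ref{star}), the neighbours of all the roots can be mapped bijectively onto $(V\cup W)\setminus\{\infty\}$, preserving types. The edges placed so far are distinct, since the images of different copies meet only in $\infty$.

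Place the other vertices of the copies one at a time. For each, choose an image of the right type that is new to its copy and has been used fewer than $\sqrt n$ times. We also require that no edge already placed joins it to a vertex of that copy other than $\infty$. There are $O(n)$ vertices to place, and all degrees other than that of $\infty$ remain $O(\sqrt n)$. So only $O(\sqrt n)$ images are excluded at each stage, and the process succeeds. We obtain edge-disjoint copies of templates whose union $L$ contains every edge of $K$ at $\infty$.

Now let $Q$ consist of the pairs of pages whose faces share an edge $\infty v$ in one of these copies. Each page has exactly one face through $\infty$, so $Q$ is $2$-regular. Also $Q$ is a subgraph of $L$. Hence
$$G=K+Q-L$$
is a simple divisible graph in which $\infty$ is isolated. After $\infty$ is deleted, it satisfies K1. By Theorem \ref{Keevash}, $G$ decomposes into templates for large $n$.

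Together with the copies in $L$, this gives a decomposition of $K+Q$. Lemma \ref{twist} turns it into $n-1$ directed Hamilton cycles on $V$ that contain each arc once. By parts (c) and (d) of that lemma, two of these cycles share exactly one edge not incident with $\infty$, and they share a further edge at $\infty$ precisely when their pages are adjacent in $Q$. Deleting $\infty$ leaves the required Hamilton paths on $n-1$ vertices. This proves Theorem \ref{main3}.

\section{Conclusion and Future Work}

For each fixed $\mu$ and all large $n$, we have determined exactly which cycle lengths admit $\mu$ mutually orthogonal systems of order $n$, and the answer does not depend on $\mu$. We have also constructed orthogonal double covers by $(n-1)$-cycles and by Hamilton paths for all large $n$. The proofs give no explicit bound on $n$, so the small orders remain open.

Systems obtained from Heffter arrays have two further features that our construction does not provide. They are cyclic, and when the orderings of the array are compatible they form the faces of an embedding in a surface \cite{A}. Our pairs give embeddings only in pseudosurfaces, and it would be interesting to know whether surfaces can be obtained throughout the range $\ell^2\leq\binom n2$. Other natural questions are how quickly $\mu$ may grow with $n$ in Theorem \ref{main1}, and whether the method extends from paths to the other trees in the conjecture of \cite{GMR}.

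\medskip
\noindent{\em Correction to Example 1.4.} Its last sentence should read: the first two cycles share only the edge $\{2,4\}$, which they traverse as $2\to4$ and $4\to2$.

\end{document}
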